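\documentclass[letterpaper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\bh}[1]{\mathcal{B}(\mathcal{#1})}
\newcommand{\pref}[1]{(\ref{#1})}
\newcommand{\lspan}{\operatorname{span}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[A Short Proof of the Regular Dilation Theorem]{A Short Proof of the Regular Dilation Theorem on Right LCM Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of B. Li states that, for a contractive representation of a right LCM semigroup, $\ast$-regularity, the existence of a minimal isometric Nica-covariant dilation, and a Brehmer-type condition are all equivalent. We give a short and self-contained proof. The dilation is realized as the shift on a space of functions on the semigroup, where Nica-covariance is automatic. Positivity of the inner product then follows by induction from the Pythagorean identity.
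\end{abstract}

\maketitle

\section{Introduction}

Sz.-Nagy \cite{Nagy1953} proved that every contraction dilates to an isometry. Brehmer \cite{Brehmer1961} found inequalities that characterize when a commuting family of contractions has a dilation of a particularly rigid kind, called regular. In the non-commutative direction, Frazho, Bunce and Popescu \cite{Frazho1982,Bunce1984,Popescu1989} dilated row contractions to isometries with orthogonal ranges.

The covariance relation of Nica \cite{Nica1992} links these results. After treating lattice ordered semigroups \cite{Li2016} and graph products of $\mathbb{N}$ \cite{Li2017}, B. Li proved that on every right LCM semigroup, $\ast$-regularity is equivalent both to having a minimal isometric Nica-covariant dilation and to a Brehmer-type condition \cite[Theorem 3.9]{Li2019}. This theorem has recently been used to obtain Ando-type dilations \cite{LiSuryawanshi}.

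The proof in \cite{Li2019} rests on two calculations. The first verifies an explicit Cholesky factorization of an operator matrix indexed by the subsets of a finite set. The second checks, by manipulating iterated least common multiples, that the resulting Naimark dilation is Nica-covariant. Laca and Li \cite{LacaLi2022} later developed a generalization to dynamical systems over cancellative right LCM semigroups, based on completely positive maps and a Naimark theorem for kernel systems. For right-angled Artin monoids there is also an approach through Poisson transforms \cite{Popescu1999,Li2025}, which requires convergence estimates.

This paper proves Li's theorem in full generality without either calculation, and without appeal to any dilation theorem. We construct the operators first and the Hilbert space last. Given a representation $T$, we regard a vector $h$ as the function $x\mapsto T(x)^*h$ on the semigroup, and we let the semigroup act by shifting functions. The range projections of the shifts multiply by indicator functions of right ideals, so Nica-covariance needs no verification. The shifted vectors span a space with a natural Hermitian form, and it only remains to see that this form is positive. The Pythagorean identity splits a sum of $n$ shifted vectors into two pieces with $n-1$ shifted vectors each, and the case $n=0$ is the Brehmer-type condition.

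Several ingredients have precedents. The function $x\mapsto T(x)^*h$ is the Cauchy transform of \cite{Popescu1999,Li2025} without its convergence factor. For $\mathbb{N}^k$, sums of its shifts amount to the classical change of variables in \cite[Chapter I, Sections 8--9]{SFBook}; see also \cite{Marcantognini} for one-parameter semigroups. Dilating with respect to a form that may be indefinite is an old idea \cite{Davis1970,CG1997}. Finally, our splitting is a version for vectors of \cite[Lemma 4.2]{Li2019}, which is used there, after the theorem has been proved, to reduce the number of inequalities to be tested. Our contribution is the observation that on the space of functions this splitting proves the theorem itself.

Section \ref{sec.background} fixes the notation. The whole proof is in Section \ref{sec.regular}. In Section \ref{sec.examples}, we carry out the induction explicitly for $\mathbb{N}$ and $\mathbb{N}^2$.

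\section{Background}\label{sec.background}

\subsection{Semigroups}

All semigroups have an identity $e$.

\begin{definition}
A semigroup $P$ is \emph{right LCM} if it is left cancellative and the intersection of two principal right ideals $pP$, $qP$ is always principal or empty.
\end{definition}

We fix such a semigroup $P$. It may have non-trivial invertible elements, and it need not be right cancellative or countable. For $x\in pP$, we write $p^{-1}x$ for the unique $y\in P$ with $py=x$. Left cancellation also shows that $sP=tP$ exactly when $t=su$ for some invertible $u$. For a finite set $U\subseteq P$, put
\[
\vee U=\Big\{s\in P: sP=\bigcap_{p\in U}pP\Big\},\qquad p\vee q=\vee\{p,q\}.
\]
Thus $\vee U$ is empty if and only if the intersection is empty. The intersection over $U=\emptyset$ is $P$, so $e\in\vee\emptyset$.

\subsection{Nica-covariance}

A \emph{representation} of $P$ is a unital multiplicative map $T:P\to\bh{H}$. As in \cite{Li2019}, representations are assumed to be contractive. If $u$ is invertible, then $T(u)$ is a contraction with a contractive inverse, hence a unitary. Consequently, $T(s)T(s)^*$ is the same for all $s\in\vee U$. We call this operator $TT^*(\vee U)$, and we set $TT^*(\vee U)=0$ if $\vee U=\emptyset$.

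\begin{definition}
A representation $V:P\to\bh{K}$ by isometries is \emph{Nica-covariant} if
\[
V(p)V(p)^*V(q)V(q)^*=VV^*(p\vee q)\qquad(p,q\in P).
\]
It is a \emph{dilation} of $T$ if $\cK\supseteq\cH$ and $P_\cH V(p)|_\cH=T(p)$ for all $p$. A dilation is \emph{minimal} if the vectors $V(p)h$, with $p\in P$ and $h\in\cH$, span a dense subspace of $\cK$.
\end{definition}

\section{Regular Dilation}\label{sec.regular}

Fix a representation $T:P\to\bh{H}$. For $p,q\in P$ and a finite set $F\subseteq P$, define
\[
K(p,q)=\begin{cases}T(p^{-1}s)T(q^{-1}s)^*, & s\in p\vee q,\\ 0, & p\vee q=\emptyset,\end{cases}
\qquad
Z(F)=\sum_{U\subseteq F}(-1)^{|U|}\,TT^*(\vee U).
\]
The choice of $s$ is immaterial, again because invertible elements act as unitaries. Note that $K(p,q)^*=K(q,p)$ and $K(e,e)=I$.

\begin{definition}[{\cite[Definition 3.3]{Li2019}}]
We say that $T$ has a \emph{$\ast$-regular dilation} if $K$ is completely positive definite, that is, if
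\[
\sum_{p,q}\langle K(p,q)h_q,h_p\rangle\geq0
\]
for every finitely supported family $(h_p)_{p\in P}$ in $\cH$.
\end{definition}

\subsection{The Shifts}

On the vector space of all functions $f:P\to\cH$, define the forward and backward shifts
\[
(S_pf)(x)=\begin{cases}f(p^{-1}x), & x\in pP,\\ 0, & x\notin pP,\end{cases}
\qquad\qquad (B_pf)(x)=f(px).
\]
We identify each $h\in\cH$ with the function $x\mapsto T(x)^*h$, whose value at $e$ is $h$. Directly from the definitions,
\begin{equation}\label{eq.shifts}
S_pS_q=S_{pq},\qquad B_qB_p=B_{pq},\qquad B_pS_p=I,\qquad B_ph=T(p)^*h.
\end{equation}
The operator $E_p=S_pB_p$ multiplies by the indicator function of $pP$. Hence
\begin{equation}\label{eq.nica}
E_pE_q=\begin{cases}E_s, & s\in p\vee q,\\ 0, & p\vee q=\emptyset.\end{cases}
\end{equation}
Since $B_pS_q=B_p(E_pE_q)S_q$, it follows that
\begin{equation}\label{eq.commute}
B_pS_qh=\begin{cases}S_{p^{-1}s}\,T(q^{-1}s)^*h, & s\in p\vee q,\\ 0, & p\vee q=\emptyset.\end{cases}
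\end{equation}
In particular, the space
\[
\cD=\lspan\{S_ph: p\in P,\ h\in\cH\}
\]
contains $\cH$ and is invariant under every $S_p$ and $B_p$.

\subsection{The Hermitian Form}

The next lemma makes no positivity assumption.

\begin{lemma}\label{lm.form}
There is a Hermitian form $[\cdot,\cdot]$ on $\cD$ with $[S_qh,S_pk]=\langle K(p,q)h,k\rangle$ for all $p,q\in P$ and $h,k\in\cH$. It satisfies
\[
[f,S_pg]=[B_pf,g]\qquad(f,g\in\cD,\ p\in P).
\]
\end{lemma}

\begin{proof}
We first check that $\pi(S_ph)=T(p)h$ defines a linear map $\pi:\cD\to\cH$. Let $R\subseteq P$ contain exactly one generator of each principal right ideal. Any $p$ equals $ru$ with $r\in R$ and $u$ invertible. As $S_uh=B_{u^{-1}}h=T(u)h$, we have $S_ph=S_rT(u)h$, just as $T(p)h=T(r)T(u)h$. So it is enough to see that a finite sum $\sum_{r\in R}S_rh_r$ is non-zero when some $h_r$ is non-zero. Among the $r$ with $h_r\neq0$, choose one with $rP$ maximal. The other terms vanish at $r$, so the value of the sum there is $h_r\neq0$.

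By \pref{eq.commute}, $\pi B_pS_qh=K(p,q)h$. For $f=\sum_qS_qh_q$ and $g=\sum_pS_pk_p$, we may therefore put
\[
[f,g]=\sum_{p,q}\langle K(p,q)h_q,k_p\rangle=\sum_p\langle\pi B_pf,k_p\rangle=\sum_q\langle h_q,\pi B_qg\rangle.
\]
The last two expressions show that the value depends on neither the expansion of $f$ nor that of $g$, and that the form is Hermitian. Finally,
\[
[f,S_pS_qk]=\langle\pi B_qB_pf,k\rangle=[B_pf,S_qk].\qedhere
\]
\end{proof}

Thus the form extends the inner product of $\cH$, each $S_p$ preserves it, and each $E_p$ is a symmetric idempotent with $[E_pf,f]=[B_pf,B_pf]$. This gives the Pythagorean identity
\begin{equation}\label{eq.pyth}
[f,f]=[(I-E_p)f,(I-E_p)f]+[B_pf,B_pf].
\end{equation}

For a finite set $F\subseteq P$, let $Q_F=\prod_{q\in F}(I-E_q)$. This symmetric idempotent multiplies by the indicator function of $P\setminus FP$. Expanding the product by \pref{eq.nica} and using $[E_sh,h]=\|T(s)^*h\|^2$, we get
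\begin{equation}\label{eq.Z}
[Q_Fh,Q_Fh]=[Q_Fh,h]=\langle Z(F)h,h\rangle\qquad(h\in\cH).
\end{equation}
Given $p\in P$, pick $s_q\in p\vee q$ for each $q\in F$ with $p\vee q\neq\emptyset$, and let $F_p$ be the finite set of the elements $p^{-1}s_q$. Then $px\in FP$ if and only if $x\in F_pP$, so
\begin{equation}\label{eq.Q}
(I-E_p)Q_F=Q_{F\cup\{p\}},\qquad B_pQ_F=Q_{F_p}B_p.
\end{equation}

\subsection{Positivity}

\begin{lemma}\label{lm.positive}
If $Z(F)\geq0$ for every finite $F\subseteq P$, then $[f,f]\geq0$ for every $f\in\cD$.
\end{lemma}

\begin{proof}
Let $\cD_n$ be the set of all functions of the form
\[
f=Q_F\big(h_0+S_{p_1}h_1+\cdots+S_{p_n}h_n\big),
\]
with $F\subseteq P$ finite, $p_i\in P$ and $h_i\in\cH$. Taking $F=\emptyset$ shows that these sets cover $\cD$. We prove by induction that $[f,f]\geq0$ on $\cD_n$. For $n=0$, this is \pref{eq.Z}.

Let $n\geq1$ and $p=p_n$. By \pref{eq.pyth}, it suffices to show that $(I-E_p)f$ and $B_pf$ lie in $\cD_{n-1}$. Since $I-E_p$ annihilates $S_ph_n$, the relations \pref{eq.Q} give
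\begin{align*}
(I-E_p)f&=Q_{F\cup\{p\}}\Big(h_0+\sum_{i=1}^{n-1}S_{p_i}h_i\Big),\\
B_pf&=Q_{F_p}\Big(\big(T(p)^*h_0+h_n\big)+\sum_{i=1}^{n-1}B_pS_{p_i}h_i\Big).
\end{align*}
By \pref{eq.commute}, each $B_pS_{p_i}h_i$ is a single term $S_ak$ with $a\in P$ and $k\in\cH$, possibly $k=0$. So both functions lie in $\cD_{n-1}$.
\end{proof}

We can now prove Li's theorem \cite[Theorem 3.9]{Li2019}.

\begin{theorem}\label{thm.main}
For a representation $T:P\to\bh{H}$ of a right LCM semigroup, the following are equivalent:
\begin{enumerate}
\item\label{thm.main.1} $T$ has a $\ast$-regular dilation;
\item\label{thm.main.2} $T$ has a minimal isometric Nica-covariant dilation;
\item\label{thm.main.3} $Z(F)\geq0$ for every finite set $F\subseteq P$.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition \pref{thm.main.1} says precisely that $[f,f]\geq0$ on $\cD$. Thus \pref{thm.main.3} implies \pref{thm.main.1} by Lemma \ref{lm.positive}.

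Assume \pref{thm.main.1}, and let $\cK\supseteq\cH$ be the completion of $\cD$ modulo its null vectors. Each $S_p$ is isometric, and each $B_p$ is contractive by \pref{eq.pyth}. By Lemma \ref{lm.form}, they induce an isometry $V(p)$ on $\cK$ and its adjoint $V(p)^*$. By \pref{eq.shifts}, $V$ is a representation with $V(p)^*h=T(p)^*h$, so it dilates $T$. It is minimal by the definition of $\cD$, and Nica-covariant by \pref{eq.nica}. This proves \pref{thm.main.2}.

Finally, let $V$ be as in \pref{thm.main.2}; here we follow \cite{Li2019}. The operators $P_\cH V(p)$ and $T(p)P_\cH$ both send $V(q)h$ to $T(pq)h$, so they are equal by minimality. Taking adjoints gives $V(p)^*h=T(p)^*h$ for $h\in\cH$. Therefore $Z(F)$ is the compression to $\cH$ of
\[
\sum_{U\subseteq F}(-1)^{|U|}\,VV^*(\vee U)=\prod_{p\in F}\big(I-V(p)V(p)^*\big),
\]
which is a product of commuting projections. This proves \pref{thm.main.3}.
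\end{proof}

\begin{remark}
The argument also identifies the dilation. If $V$ is as in \pref{thm.main.2}, then $V(p)$ and $V(p)^*$ satisfy \pref{eq.shifts} and \pref{eq.nica} in place of $S_p$ and $B_p$, and hence also \pref{eq.commute}. Compressing to $\cH$ yields $P_\cH V(p)^*V(q)|_\cH=K(p,q)$. So $S_ph\mapsto V(p)h$ extends to a unitary that fixes $\cH$ and intertwines the dilation constructed above with $V$. In other words, the minimal isometric Nica-covariant dilation is unique, and it is the minimal Naimark dilation of $K$, which is called the $\ast$-regular dilation in \cite{Li2019}.
\end{remark}

The same identities recover the reduction lemma of \cite{Li2019}, for an arbitrary representation $T$.

\begin{corollary}
The operator $Z(F)$ depends only on the right ideal $FP$, and for every $p\in P$,
\[
Z(F)=Z(F\cup\{p\})+T(p)Z(F_p)T(p)^*.
\]
\end{corollary}

\begin{proof}
The first claim follows from \pref{eq.Z}, since $Q_F$ depends only on $FP$. For the second, apply \pref{eq.pyth} to $f=Q_Fh$, and use \pref{eq.Q} and \pref{eq.Z}.
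\end{proof}

When $F$ contains an element $pq$, this element can be dropped from $F\cup\{p\}$, and the formula becomes \cite[Lemma 4.2]{Li2019}.

\section{Examples}\label{sec.examples}

Unwinding the induction in Lemma \ref{lm.positive} expresses $[f,f]$ in terms of finitely many values of $f$. We illustrate this in two classical cases.

\begin{example}
Let $P=\mathbb{N}$ and $T(n)=A^n$ for a contraction $A$. A function $f$ lies in $\cD$ exactly when there is an $N$ such that $f(n+1)=A^*f(n)$ for all $n\geq N$. Applying \pref{eq.pyth} $N$ times with $p=1$ gives
\[
[f,f]=\sum_{n=0}^{N-1}\big\langle(I-AA^*)f(n),f(n)\big\rangle+\|f(N)\|^2\geq0.
\]
The shift on the completion of $\cD$ is Sz.-Nagy's minimal isometric dilation of $A$.
\end{example}

\begin{example}
Let $P=\mathbb{N}^2$, written multiplicatively with generators $a$ and $b$, and take $f=h_0+S_ah_1+S_bh_2$. Splitting by $a$, and then splitting both pieces by $b$, gives
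\begin{align*}
[f,f]={}&\langle Z(\{a,b\})f(e),f(e)\rangle+\langle Z(\{b\})f(a),f(a)\rangle\\
&+\langle Z(\{a\})f(b),f(b)\rangle+\|f(ab)\|^2.
\end{align*}
The middle two terms are non-negative because $T$ is contractive, and $Z(\{a,b\})\geq0$ is Brehmer's inequality for the pair $T(a)^*,T(b)^*$. In general, the induction produces a sum of the kind that the Cholesky factorization in \cite{Li2019} provides, but the terms never have to be written down.
\end{example}

\end{document}
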